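# A short proof of global Reeb stability for singular Riemannian foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Melo, Ribeiro dos Santos and Struchiner proved a global Reeb stability theorem for singular Riemannian foliations. Their proof uses the semi-local model theorem, Molino's structural sheaf, the solution of Molino's conjecture, and the Lytchak–Radeschi algebraicity theorem. We prove the full theorem from the definitions, using none of these. The main tool is a short Hamiltonian argument showing that the normal exponential map of a leaf carries a scale-invariant partition of the normal bundle onto the foliation. We also show that a generic basic map to $\mathbb R^{2q+1}$ separates the leaves when they are all compact, where $q$ is the least codimension of a leaf.

## 1. Introduction

A *singular foliation* $\mathcal F$ of a manifold $M$ is a partition into connected injectively immersed submanifolds, the *leaves*, with the following property: the space $\mathfrak X$ of compactly supported vector fields tangent to all leaves spans every tangent space of every leaf. On a Riemannian manifold, $\mathcal F$ is *Riemannian* if a geodesic perpendicular to one leaf is perpendicular to every leaf it meets. We write $L_x$ for the leaf through $x$. A map is *basic* if it is constant on leaves.

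A compact leaf $L$ has an *infinitesimal foliation* $\mathcal F_p$ on $\nu_pL$ for each $p\in L$, and a *linear holonomy groupoid* $\mathcal G^\ell$ [AIMS]. These objects and *strong stability models* are defined in Section 5. The main theorem of [MRS] is the following.

**Theorem A** (de Melo, Ribeiro dos Santos, Struchiner). *Let $\mathcal F$ be a singular Riemannian foliation on a compact connected manifold $M$. The following are equivalent.*

- (i) *There is a compact leaf $L$ such that $\mathcal G^\ell$ is proper at $L$ and $\mathcal F_p$ has closed leaves for some $p\in L$.*
- (ii) *Some leaf admits a strong stability model with compact transverse leaves.*
- (iii) *Every leaf is compact.*
- (iv) *The leaves are exactly the fibers of a smooth map $M\to\mathbb R^N$.*

We prove it in a slightly stronger form, which also contains the local stability theorem [MRS, Theorem C].

**Theorem 1.** *Let $\mathcal F$ be a singular Riemannian foliation on a complete connected Riemannian manifold $M$. Let $L$ be a compact leaf and $p\in L$. The following are equivalent.*

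- (a) *$\mathcal G^\ell$ is proper at $L$ and $\mathcal F_p$ has closed leaves.*
- (b) *$L$ admits a strong stability model with compact transverse leaves.*
- (c) *Some neighbourhood of $L$ is a union of compact leaves.*
- (d) *Every leaf is compact.*

*If these hold and $N>2\operatorname{codim}L$, then a residual set of smooth basic maps $M\to\mathbb R^N$ have exactly the leaves as their nonempty fibers.*

Theorem A follows at once. Each of (i) and (ii) gives (iii). Condition (iii) gives (iv), and it gives (i) and (ii) at every leaf. Finally, (iv) gives (iii) because fibers are closed and $M$ is compact.

### Previous work and what is new

To my knowledge, the only previous proof of Theorem A is the one in [MRS]. The two proofs compare as follows.

| Step | Input in [MRS] | Input here |
|---|---|---|
| Structure near $L$ | Molino's homothety lemma [Mo] and the semi-local model theorem [AIMS] | Lemma 3 and a product chart |
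| Compact leaves imply (a) | The leaf-closure theorem [Mo, AR], then measure and category arguments | The closed subgroup theorem |
| From (c) to (d) | The Molino sheaf, extended across the singular strata [Mo, AC] | Lemma 3: every leaf is a continuous image of a leaf near $L$ |
| The separating map | Algebraicity [LR] and its version for disconnected leaves [MR] | Bump functions and general position |

No structure theorem for Riemannian foliations is assumed here, and the stratification is never used. From [AIMS] we take only the definition of the Lie groupoid $\mathcal G^\ell$, which is needed to state the theorem.

The new contributions are the Hamiltonian proof of Lemma 3, the resulting elementary proof of Theorem A, and the genericity statement with its bound on $N$. No bound on $N$ is given in [MRS].

Several ingredients have precedents.

- The geometric content of Lemma 3 is known. It combines Molino's homothety lemma [Mo, Lemma 6.2] with the equifocality theorem of Alexandrino–Töben [AT] and Lytchak–Thorbergsson [LT, Proposition 4.3]. Those proofs of equifocality rely on the local structure theory near singular leaves. An equivalence relation on normal vectors appears in [LT], and [AT] recovers all leaves from a regular leaf without holonomy.
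- Nahari and Strobl [NS] encode a foliation by the ideal of functions on $T^*M$ generated by its vector fields. We use the full vanishing ideal instead, because its invariance under the geodesic flow is automatic.
- The linearized vector fields and product chart of Section 5, and the group $G$ of Section 6, follow Molino [Mo] and Mendes–Radeschi [MR]. As in [MRS], we reduce properness to compactness of the isotropy group and finish with an open-subgroup argument.
- The general position argument is Whitney's [W].

We do not treat the other results of [MRS], which concern noncompact closed leaves, polynomial presentations and modules of vector fields.

## 2. Elementary facts about leaves

The following facts are classical (see [St]). We include their proofs.

**Lemma 2.**

1. *Let a closed subset $Z$ of a manifold be partitioned into injectively immersed submanifolds. If a complete vector field is tangent to each of them, its flow restricts to a smooth flow on each of them.*
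2. *In a singular foliation, the group generated by the flows of $\mathfrak X$ is transitive on each leaf.*
3. *Leaves are weakly embedded: a smooth map into $M$ with image in a leaf is smooth as a map into that leaf. Closed leaves are embedded.*

*Proof.* (1) Let $c$ be an integral curve meeting $Z$. By uniqueness of integral curves, the preimage under $c$ of each piece is open. Hence $c^{-1}(Z)$ is open and closed, so it is $\mathbb R$. By connectedness only one piece occurs.

(2) The orbits are open in the leaf, which is connected.

(3) Choose $X_1,\dots,X_d\in\mathfrak X$ forming a basis of $T_xL_x$, with flows $\varphi^i$. For a small ball $D\subset\mathbb R^d$ and a small transverse disc $T$ at $x$, the map $(t,y)\mapsto\varphi^1_{t_1}\cdots\varphi^d_{t_d}(y)$ identifies $D\times T$ with a neighbourhood of $x$. In this chart $L_x$ has the form $D\times T_0$. The sets $D\times\{y\}$, $y\in T_0$, are disjoint and open in $L_x$, so $T_0$ is countable. A connected subset of $D\times T_0$ therefore lies in a single $D\times\{y\}$. This gives weak embeddedness.

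If $L_x$ is closed, then $T_0$ is closed and countable, so it has an isolated point by Baire's theorem. Thus $L_x$ is embedded near one point, and by (2) near every point. ∎

In particular, compactness of a leaf means the same in its manifold topology and in the subspace topology.

## 3. The Hamiltonian lemma and the implication (c) ⇒ (d)

From now on $M$ and $\mathcal F$ are as in Theorem 1. Identify $\pi\colon TM\to M$ with the cotangent bundle using the metric. Let $\theta$ be the canonical one-form and $\omega=-d\theta$. The Hamiltonian field $\xi_f$ of a function $f$ is defined by $\omega(\xi_f,\cdot)=df$. The geodesic flow $\phi_t$ is the Hamiltonian flow of $\kappa(v)=|v|^2/2$.

Let $\mathcal N\subset TM$ be the union of the normal bundles of all leaves. It is closed, being the common zero set of the functions
$$f_X(v)=\langle v,X\rangle,\qquad X\in\mathfrak X .$$
The Riemannian condition says exactly that $\phi_t(\mathcal N)=\mathcal N$ for all $t$.

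Call $\xi_f$ *admissible* if it is complete and $f$ vanishes on $\mathcal N$. The *class* $C_v$ of $v\in\mathcal N$ is its orbit under the group generated by the flows of all admissible fields.

**Lemma 3.** *Let $L$ be any leaf and $v\in\nu L$. Then:*

1. *$C_v\subset\nu L$ and $\pi(C_v)=L$;*
2. *$C_{tv}=tC_v$ for $t>0$, and $\exp(C_v)=L_{\exp v}$;*
3. *all vectors in $C_v$ have the same length.*

*Proof.* (1) The normal bundle of a leaf is Lagrangian, since it has dimension $\dim M$ and $\theta$ vanishes on it. If a function vanishes on a Lagrangian submanifold, its Hamiltonian field is $\omega$-orthogonal to that submanifold, hence tangent to it. So admissible fields are tangent to the normal bundle of every leaf. Lemma 2(1) gives $C_v\subset\nu L$.

For $X\in\mathfrak X$, the Hamiltonian flow of $f_X$ is the cotangent lift of the flow of $X$. Thus $\xi_{f_X}$ is admissible, and Lemma 2(2) gives $\pi(C_v)=L$.

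(2) Let $\psi$ be a diffeomorphism of $TM$ with $\psi(\mathcal N)=\mathcal N$ and $\psi^*\omega=c\,\omega$ for a constant $c\ne0$. Then $\psi^*\xi_f=\xi_{(f\circ\psi)/c}$. So $\psi$ permutes the admissible fields, and $\psi(C_v)=C_{\psi(v)}$.

Taking $\psi(v)=tv$ gives the first claim. Taking $\psi=\phi_1$ and using (1) gives
$$\exp(C_v)=\pi(\phi_1(C_v))=\pi(C_{\phi_1(v)})=L_{\exp v}.$$

(3) If $f$ vanishes on $\mathcal N$, then $\xi_f(\kappa)=-\xi_\kappa(f)=0$ on $\mathcal N$, because the geodesic flow preserves $\mathcal N$. ∎

For the rest of the paper, $L$ is a compact leaf, $E=\nu L$ and $V=\nu_pL$. For small $\varepsilon>0$, the exponential map is a diffeomorphism from $E^\varepsilon=\{v\in E:|v|<\varepsilon\}$ onto a tube $U$ around $L$. By Lemma 3, $E^\varepsilon$ is a union of classes, $U$ is a union of leaves, and
$$\exp\colon E^\varepsilon\to U\ \text{ identifies the classes in }E^\varepsilon\text{ with the leaves in }U. \tag{3.1}$$
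Every class in $E$ can be scaled arbitrarily close to the zero section. Hence
$$\text{condition (c) implies that every class in }E\text{ is compact.} \tag{3.2}$$

**Proof of (c) ⇒ (d).** Let $x\in M$. A shortest geodesic from $L$ to $x$ is normal to $L$, so $x=\exp v$ for some $v\in E$. Then $L_x=\exp(C_v)$ is compact by (3.2). ∎

The implication (d) ⇒ (c) is trivial.

## 4. The separating map

Assume (d), and let $N>2\dim V$. Every leaf is the exponential image of a class in $E$, and every such class meets $V$ by Lemma 3(1). So every leaf meets $\exp(V)$.

For a vector-valued map $F$ on $M$, put
$$\Delta F(v,w)=F(\exp v)-F(\exp w),\qquad (v,w)\in V\times V .$$
Let $W\subset V\times V$ be the set of pairs whose exponentials lie in different leaves. A basic map $F$ has exactly the leaves as its nonempty fibers if and only if $\Delta F$ has no zero on $W$.

For each $(v,w)\in W$ there is a smooth basic real function $f$ with $\Delta f(v,w)\neq0$. Indeed, take a tube around the compact leaf $L_{\exp v}$ that misses $\exp w$, and let $f$ be a bump function of the squared radius in that tube. It is basic by (3.1) and Lemma 3(3), applied to that leaf. Since $\Delta f\neq0$ on a neighbourhood of $(v,w)$, we can cover $W$ by countably many compact sets $K_j$, each with a smooth basic function $f_j$ such that $\Delta f_j$ has no zero on $K_j$.

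Let $\mathcal B$ be the space of smooth basic maps $M\to\mathbb R^N$. It is a closed subspace of the Fréchet space $C^\infty(M,\mathbb R^N)$. The set
$$\mathcal B_j=\{F\in\mathcal B:\Delta F\text{ has no zero on }K_j\}$$
is open.

It is also dense. For $F\in\mathcal B$ and $a\in\mathbb R^N$, the basic map $F-f_j\,a$ lies in $\mathcal B_j$ unless $a$ is a value of the smooth map
$$\frac{\Delta F}{\Delta f_j}\colon\ \{\Delta f_j\neq0\}\longrightarrow\mathbb R^N .$$
The domain has dimension $2\dim V<N$, so these values form a null set. We may therefore take $a$ arbitrarily small.

By Baire's theorem, $\bigcap_j\mathcal B_j$ is a dense $G_\delta$ in $\mathcal B$. For each $F$ in it, $\Delta F$ has no zero on $W$. This proves the last assertion of Theorem 1. ∎

## 5. The objects in conditions (a) and (b)

By (3.1), the classes in $E^\varepsilon$ form a singular foliation. By Lemma 3(2) and weak embeddedness, scaling extends it to a singular foliation of $E$, whose leaves are the classes. This foliation is invariant under the homotheties $h_t(v)=tv$, $t>0$.

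### Linearized vector fields

A vector field on $E$ is *linear* if in bundle coordinates it has the form $a(x)\partial_x+(B(x)y)\partial_y$. Let $\mathfrak g$ be the Lie algebra of linear fields tangent to all classes.

Read $X\in\mathfrak X$ on $E^\varepsilon$ as $a(x,y)\partial_x+b(x,y)\partial_y$, where $b(x,0)=0$. Its *linearization* is
$$X^\ell=\lim_{t\to0}h_t^*X=a(x,0)\partial_x+\big(D_yb(x,0)\,y\big)\partial_y .$$
Each $h_t^*X$ is tangent to the classes, so $X^\ell\in\mathfrak g$. Conversely, each element of $\mathfrak g$ is the linearization of a cutoff of itself. So $\mathfrak g$ is exactly the set of linearized fields.

Since $L$ is compact, these fields are complete. Their flows generate a group $\Lambda$ of vector bundle automorphisms of $E$. This group preserves every class, so it is isometric on fibers by Lemma 3(3). It is transitive on $L$ because $X^\ell=X$ along $L$.

### The infinitesimal foliation

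Choose $Y_1,\dots,Y_d\in\mathfrak g$ whose values at $p$ form a basis of $T_pL$, with flows $\varphi^i$. For a small ball $D\subset\mathbb R^d$, the map
$$\Phi\colon D\times V\to E,\qquad \Phi(t,v)=\varphi^1_{t_1}\cdots\varphi^d_{t_d}(v),$$
trivializes $E$ near $p$. Each class $C$ submerses onto $L$, because $\mathfrak g$ is tangent to $C$ and spans $TL$. Since the flows preserve $C$,
$$\Phi\text{ identifies }D\times(C\cap V)\text{ with the part of }C\text{ over a neighbourhood of }p. \tag{5.1}$$

The *infinitesimal foliation* $\mathcal F_p$ has as leaves the connected components of the manifolds $C\cap V$, taken in the manifold topology of $C$. By (5.1) it is a singular foliation. It is invariant under positive homotheties, $\{0\}$ is a leaf, and every other leaf lies in a sphere about $0$.

Put
$$\mathfrak k=\{A\in\mathfrak{so}(V):\text{the field }v\mapsto Av\text{ is tangent to }\mathcal F_p\}.$$
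Then
$$\mathfrak k=\{Y|_V:\ Y\in\mathfrak g,\ Y(0_p)=0\}. \tag{5.2}$$
Indeed, such a $Y|_V$ is skew and tangent to both $V$ and the classes, so it lies in $\mathfrak k$. Conversely, extend $A\in\mathfrak k$ constantly in the trivialization $\Phi$, and multiply by a bump function on $L$.

### The frame bundle

Let $Q\to L$ be the orthonormal frame bundle, viewed as the bundle of linear isometries $u\colon V\to E_x$. Its fiber $Q_p$ is $O(V)$. Let $e=\mathrm{id}_V\in Q_p$.

The group $\Lambda$ acts on $Q$ on the left, and $O(V)$ acts on the right. The actions commute and are jointly transitive. The lifts of the fields in $\mathfrak g$ span an involutive distribution invariant under both groups, and hence of constant rank. So the $\Lambda$-orbits form a regular, $O(V)$-invariant foliation $\widetilde{\mathcal F}$ of $Q$. Its leaves submerse onto $L$.

Let $P=\Lambda e$ be the leaf through $e$, with its leaf topology, and let $H=P\cap O(V)$ be its fiber over $p$. For $g\in O(V)$, the leaf through $g$ is $Pg$. Hence
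$$H=\{g\in O(V):Pg=P\}.$$
Thus $H$ is a group acting simply transitively on each fiber of $P\to L$. By weak embeddedness, $H$ is a Lie subgroup of $O(V)$, possibly not closed, and $P\to L$ is a principal $H$-bundle. By (5.2), the Lie algebra of $H$ is $\mathfrak k$.

Elements of $H$ are restrictions to $V$ of elements of $\Lambda$. So they preserve each $C\cap V$ and permute the leaves of $\mathcal F_p$.

### The linear holonomy groupoid

Following [AIMS], the Lie groupoid
$$\mathcal G=\operatorname{Hol}(\widetilde{\mathcal F})/O(V)\rightrightarrows L$$
acts on $E$: an arrow from the frame $u$ to the frame $u'$ acts by $u'u^{-1}$. The *linear holonomy groupoid* is the action groupoid $\mathcal G^\ell=\mathcal G\ltimes E$.

It is *proper at $L$* if, for each $x\in L$, every sequence of arrows whose sources and targets tend to $0_x$ has a convergent subsequence.

### Strong stability models

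A *strong stability model* at $L$ consists of the following data [MRS]:

- a compact Lie group $H'$ and a principal $H'$-bundle $P'\to L$ with $P'$ connected;
- a representation $V'$ of $H'$, with a singular foliation $\mathcal F'$ that is invariant under $H'$ and under positive homotheties, has $\{0\}$ as a leaf, and has each leaf preserved by the identity component of $H'$;
- an $H'$-invariant, relatively compact open neighbourhood $\Omega\subset V'$ of $0$ that is a union of leaves;
- a diffeomorphism from $P'\times_{H'}\Omega$ onto an open neighbourhood of $L$. It takes the zero section to $L$, and for each leaf $S\subset\Omega$ it takes the image of $P'\times S$ onto a leaf of $\mathcal F$.

The model has *compact transverse leaves* if all these leaves $S$ are compact.

## 6. The equivalence of (a), (b) and (c)

**Lemma 4.** *$\mathcal G^\ell$ is proper at $L$ if and only if $H$ is compact.*

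*Proof.* First, the leaf $P$ has trivial holonomy. The fiber $Q_p=O(V)$ is transverse to $\widetilde{\mathcal F}$, so it contains a local transversal $T$ through $e$. Let $c$ be a loop in $P$ based at $e$. For $g\in T$ near $e$, the curve $c(t)g$ is a leafwise *loop* based at $g$ and uniformly close to $c$. So the holonomy of $c$ fixes $g$.

The source fiber of a holonomy groupoid is the holonomy cover of the leaf [MM, §5.2]. So the source fiber of $\operatorname{Hol}(\widetilde{\mathcal F})$ at $e$ is $P$. Each arrow of $\mathcal G$ with source $p$ has a unique representative with source $e$. Hence the source fiber of $\mathcal G$ at $p$ is also $P$. The isotropy group of $\mathcal G$ at $p$, which is that of $\mathcal G^\ell$ at $0_p$, is therefore $H$. Properness at $L$ thus makes $H$ compact.

Conversely, if $H$ is compact, then so is $P$. Every arrow of $\mathcal G$ is of the form $ab^{-1}$ with $a,b$ in the source fiber $P$, so $\mathcal G$ is sequentially compact. Hence any sequence of arrows $(g_n,v_n)$ of $\mathcal G\ltimes E$ whose sources $v_n$ converge has a convergent subsequence. ∎

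**Proof of (a) ⇒ (b).** By Lemma 4, $H$ is compact. Take the data $H$, $P$, $(V,\mathcal F_p)$ and $\Omega=V\cap E^\varepsilon$, with the diffeomorphism
$$P\times_H\Omega\to U,\qquad [u,v]\mapsto\exp(u(v)).$$
The space $P$ is connected because it is a leaf. The group $H$ permutes the leaves of $\mathcal F_p$. Its identity component preserves each of them, since its Lie algebra is $\mathfrak k$. These leaves are closed and bounded, hence compact.

For a leaf $S$ of $\mathcal F_p$, we have $\{u(v):u\in P,\ v\in S\}=\Lambda S$. By (3.1), it remains to show that $\Lambda S$ is a whole class.

Fix a class $C$, and let $S$ range over the components of $C\cap V$.

- The sets $\Lambda S$ cover $C$, since $\Lambda$ is transitive on $L$.
- Each is open in $C$, since it is the union of the $\Lambda$-translates of $\Phi(D\times S)$, which is open in $C$ by (5.1).
- Any two are equal or disjoint. Indeed, if $\lambda S$ meets $S'$ for some $\lambda\in\Lambda$, then $\lambda|_V\in H$, and so $\lambda S=S'$.

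Since $C$ is connected, $\Lambda S=C$. ∎

**Proof of (b) ⇒ (c).** The space $P'$ is compact, since $L$ and $H'$ are. So each leaf in the model neighbourhood is a continuous image of a compact space $P'\times S$. ∎

**Proof of (c) ⇒ (a).** By (3.2), every class $C\subset E$ is compact, and by Lemma 2(3) it is embedded. So each $C\cap V$ is a compact manifold. Its components, which are the leaves of $\mathcal F_p$, are therefore closed.

Since the classes are closed,
$$G=\{g\in O(V):\ gv\in C_v\text{ for all }v\in V\}$$
is a closed subgroup of $O(V)$. It is thus a compact Lie group, and it contains $H$.

If $A\in\operatorname{Lie}(G)$ and $v\in V$, the curve $e^{tA}v$ lies in the submanifold $C_v\cap V$. Differentiating at $t=0$ shows that $A\in\mathfrak k=\operatorname{Lie}(H)$. So the inclusion $H\to G$ is an isomorphism of Lie groups onto an open subgroup. Open subgroups are closed, so $H$ is compact. By Lemma 4, $\mathcal G^\ell$ is proper at $L$. ∎

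Together with Sections 3 and 4, this proves Theorem 1, and hence Theorem A.
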